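# A short proof of the Chardin–Holanda theorems on multigraded Tor and local cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chardin and Holanda described the stabilized support of local cohomology on a product of projective spaces and related it to the support of Tor. We deduce both of their main theorems from one elementary lemma about multiplication by a single element. The proof uses no spectral sequence, no Mayer–Vietoris sequence and no resolution of the module. It works for every graded module over every commutative ring graded by an abelian group.

## 1. Introduction

Let $R$ be a commutative ring graded by an abelian group $G$, and let $M$ be a graded $R$-module. Write $\operatorname{Supp}M=\{u\in G: M_u\neq0\}$. For a finitely generated graded ideal $I$, let $H_I(M)=\bigoplus_i H^i_I(M)$ be local cohomology, defined by the Čech complex as in [CH]. Put
$$\mathbb C_I(M)=\operatorname{Supp}H_I(M).$$
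Given a submonoid $P\subseteq G$, the *stabilization* of a set $E\subseteq G$ is $E^*=E-P$.

In the *standard setting*, $G=\mathbb Z^k$, $P=\mathbb N^k$ and $R=S[\mathbf X_1,\dots,\mathbf X_k]$. Here $S$ is any commutative ring and $\mathbf X_i$ is a block of $n_i\ge1$ variables of degree $e_i$. Put $B_i=(\mathbf X_i)$, $B=B_1\cdots B_k$ and $\mathfrak m=B_1+\dots+B_k$. In this setting Chardin and Holanda proved the following, with no finiteness assumption on $S$ or $M$.

**Theorem A** ([CH, Theorem 1.1]).
$$\bigcup_i\mathbb C_{B_i}(M)^*=\bigcup_{p\ge1,\ i_1<\dots<i_p}\mathbb C_{B_{i_1}+\dots+B_{i_p}}(M)^*=\mathbb C_B(M)^*.$$

**Theorem B** ([CH, Theorem 1.2]).
$$\bigcup_j\big(\operatorname{Supp}\operatorname{Tor}^R_j(M,S)\big)^*=(n_1,\dots,n_k)+\mathbb C_{\mathfrak m}(M)^*.$$

### Previous work

For $k=1$ and finitely generated modules over a polynomial ring over a field, Theorem B is the classical description of the $a^*$-invariant by Betti numbers; see [T]. Hà [H] introduced the multigraded $a^*$-invariant and proved vanishing theorems for sums and intersections of the $B_i$ by Mayer–Vietoris induction. Botbol and Chardin [BC, §3] used spectral sequences to bound the supports of Tor and of local cohomology in terms of each other.

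The only proof of Theorems A and B in full generality that I know is the one in [CH]. It has five steps.

1. For $M$ bounded below, choose a free resolution whose shifts are controlled by Tor, using [BC, Lemma 3.12]. Computing local cohomology from it by a spectral sequence gives one inclusion of Theorem B.
2. A Čech–Koszul spectral sequence gives the other inclusion.
3. A limiting argument over truncations removes the boundedness assumption.
4. A relative version of Theorem B, combined with another Čech–Koszul spectral sequence, compares the supports for nested ideals.
5. A Mayer–Vietoris spectral sequence, or the Mayer–Vietoris induction of [BC, Lemma 2.1], completes Theorem A.

Spectral sequences of the last kind are developed further in [CHN] and [BCH].

### What is new

We replace all five steps by Lemma 2 below and three short deductions from it. Theorem A no longer depends on Theorem B. The argument also shows that the polynomial ring plays no role.

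Call an ideal a *$P$-ideal* if it is generated by finitely many homogeneous elements with degrees in $P$.

**Theorem 1.** *Let $R$ be any commutative $G$-graded ring, $P\subseteq G$ any submonoid, and $M$ any graded $R$-module.*

1. *If $J$ is a $P$-ideal and $I\subseteq J$ is a finitely generated graded ideal, then $\mathbb C_J(M)^*\subseteq\mathbb C_I(M)^*$.*
2. *If $I_1,\dots,I_k$ are $P$-ideals, then $\mathbb C_{I_1\cdots I_k}(M)^*=\bigcup_i\mathbb C_{I_i}(M)^*$.*
3. *If $f_1,\dots,f_r$ are homogeneous with degrees in $P$, and $\sigma=\sum_i\deg f_i$, then Koszul homology satisfies*
$$\bigcup_j\big(\operatorname{Supp}H_j(f_1,\dots,f_r;M)\big)^*=\sigma+\mathbb C_{(f_1,\dots,f_r)}(M)^*.$$

**Theorems A and B are special cases.** Part (1) gives the first equality of Theorem A, and part (2) says that its two outer terms are equal. Part (3), applied to all the variables, is Theorem B, because their Koszul complex computes $\operatorname{Tor}^R(M,S)$.

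For polynomial rings, the inclusion $\subseteq$ in (3) already follows from [BC, Theorem 3.7]. Two ideas in our proof also have well-known ancestors. Comparing Koszul and Čech cohomology with coefficients in a complex is familiar from the theory of depth; see [FI]. The proof of (2) imitates the classical argument that an ideal maximal among those failing a property is prime; see [LR]. No result of these papers is used.

## 2. The proof

For $f\in R_d$, consider the two-term complexes
$$\check C(f)=[\,R\to R_f\,],\qquad K(f)=[\,R\xrightarrow{\ f\ }R(d)\,]$$
in cohomological degrees $0$ and $1$, where $R(d)_u=R_{u+d}$. For a complex $X$ of graded modules, write $H(X)=\bigoplus_iH^i(X)$. By definition,
$$H_I(M)=H\big(\check C(f_1)\otimes\dots\otimes\check C(f_r)\otimes M\big)$$
for any homogeneous generators $f_1,\dots,f_r$ of $I$. As usual, this depends only on $\sqrt I$ up to graded isomorphism; see [CJR, §1] for an elementary verification over any ring.

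Fix $\mu\in G$ and put $U=\mu+P$. Then $U+P\subseteq U$, and
$$\mu\notin E^*\iff E\cap U=\emptyset .$$
We use two pieces of terminology.

- A complex $X$ is *exact on $U$* if $H(X)_u=0$ for all $u\in U$.
- An element $f\in R_d$ is *$U$-bijective* on a graded module $N$ if $f\colon N_u\to N_{u+d}$ is bijective for all $u\in U$.

**Lemma 2.** *Let $X$ be a complex of graded $R$-modules and let $f\in R_d$ with $d\in P$. The following are equivalent.*

- (a) *$\check C(f)\otimes X$ is exact on $U$.*
- (b) *$f$ is $U$-bijective on $H(X)$.*
- (c) *$K(f)\otimes X$ is exact on $U$.*

*Proof.* Put $N=H(X)$. Up to a cohomological shift, the complexes in (c) and (a) are the mapping cones of $f\colon X\to X(d)$ and of $X\to X_f$. A cone is exact precisely when the map is bijective on cohomology. Applied in each degree $u\in U$, this gives (b)⇔(c). Since localization is exact, it also shows that (a) holds if and only if the natural map $\lambda_u\colon N_u\to(N_f)_u$ is bijective for all $u\in U$.

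If (a) holds, then (b) follows from $\lambda_{u+d}\circ f=f\circ\lambda_u$, because $u+d\in U$ and $f$ is invertible on $N_f$. Conversely,
$$(N_f)_u=\varinjlim\big(N_u\xrightarrow{f}N_{u+d}\xrightarrow{f}N_{u+2d}\xrightarrow{f}\cdots\big).$$
If (b) holds and $u\in U$, all these arrows are bijective, so $\lambda_u$ is bijective. ∎

**Proof of Theorem 1.** Since $\mu$ is arbitrary, it suffices to test each assertion at $\mu$. Call a finitely generated graded ideal $I$ *good* if $H_I(M)$ vanishes on $U$, that is, if $\mu\notin\mathbb C_I(M)^*$. Apply Lemma 2 to the Čech complex of $M$ on generators of $I$. For every homogeneous $f$ with degree in $P$, it gives
$$I+(f)\text{ is good}\iff f\text{ is $U$-bijective on }H_I(M).\tag{$\dagger$}$$

(1) The map $0\to0$ is bijective. So by ($\dagger$), if $I$ is good, then $I+(f)$ is good. Adjoining the generators of $J$ one at a time shows that $J$ is good whenever $I$ is.

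(2) Put $I=I_1\cdots I_k$. If $I$ is good, then every $I_i$ is good by (1).

Suppose that every $I_i$ is good but $I$ is not. Choose a finite set $A_i$ of homogeneous generators of $I_i$ with degrees in $P$. Among the finitely many $P$-ideals $I+(A)$ with $A\subseteq A_1\cup\dots\cup A_k$, let $J$ be maximal subject to not being good. By (1), $J$ contains no $I_i$, so we can pick $f_i\in A_i\setminus J$ for each $i$.

By maximality, each $J+(f_i)$ is good. By ($\dagger$), each $f_i$ is $U$-bijective on $H_J(M)$. Since $U+P\subseteq U$, so is the product $f=f_1\cdots f_k$. By ($\dagger$) again, $J+(f)$ is good. But $f\in I\subseteq J$, a contradiction.

(3) Consider the complex
$$\check C(f_1)\otimes\dots\otimes\check C(f_r)\otimes M.$$
Replace the factors $\check C(f_i)$ by $K(f_i)$, one at a time. By Lemma 2, with $X$ the tensor product of the other factors, no replacement changes whether the complex is exact on $U$.

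Now $K(f_i)$ is the Koszul complex $R(-\deg f_i)\to R$ twisted by $\deg f_i$. So the final complex is $K_\bullet(f_1,\dots,f_r;M)(\sigma)$, up to reindexing. Hence $(f_1,\dots,f_r)$ is good if and only if all Koszul homology vanishes on $\mu+\sigma+P$. This is the assertion. ∎

This completes the proof of Theorems A and B.

## 3. Consequences

Nothing in this section is needed above.

### The refined statements of [CH]

In the standard setting, let $\emptyset\ne\Sigma\subseteq\{1,\dots,k\}$, $B_\Sigma=\sum_{i\in\Sigma}B_i$ and $P_\Sigma=\sum_{i\in\Sigma}\mathbb Ne_i$. Part (3) of Theorem 1 with $P=P_\Sigma$ gives
$$\bigcup_j\operatorname{Supp}\operatorname{Tor}_j^R(M,R/B_\Sigma)-P_\Sigma=\sum_{i\in\Sigma}n_ie_i+\mathbb C_{B_\Sigma}(M)-P_\Sigma .$$
Part (1) gives $\mathbb C_{B_\Sigma}(M)\subseteq\mathbb C_I(M)-P_\Sigma$ for every finitely generated graded ideal $I\subseteq B_\Sigma$. These are [CH, Theorem 3.8 and Corollary 3.10].

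### Arbitrary squarefree monomial ideals

**Corollary 3.** *Let $R=S[x_1,\dots,x_n]$ be graded by any abelian group, with $S$ in degree $0$ and the variables homogeneous. Let $P$ be the monoid generated by their degrees. Let $\mathfrak b=(Y_1)\cap\dots\cap(Y_s)$, where each $Y_i$ is a set of variables, and put $\sigma_i=\sum_{x\in Y_i}\deg x$. Then for every graded module $M$,*
$$\mathbb C_{\mathfrak b}(M)^*=\bigcup_{i,j}\Big(\operatorname{Supp}\operatorname{Tor}^R_j\big(M,R/(Y_i)\big)-\sigma_i\Big)^*.$$

*Proof.* The ideal $\mathfrak b$ has the same radical as $(Y_1)\cdots(Y_s)$. Apply (2), and then apply (3) to each $Y_i$. ∎

In particular, this applies to the irrelevant ideal in the Cox ring of a toric variety.

### Linear truncations

The application to truncations in [CH, Proposition 1.3] also has a direct proof. We return to the standard setting, order $\mathbb Z^k$ componentwise, and write $|v|=\sum_i v_i$.

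**Proposition 4** (Chardin–Holanda). *Let $\mu\notin\mathbb C_B(M)^*$ and $t\ge\mu+(n_1-1,\dots,n_k-1)$, and put $N=\bigoplus_{u\ge t}M_u$. Then $\operatorname{Tor}^R_q(N,S)_v=0$ unless $|v|=|t|+q$. In particular, if $N\neq0$, then $N$ has regularity $|t|$ for the total degree grading.*

*Proof.* Put $b=v-t$. We may assume $b\ge0$, since otherwise the Koszul complex of $N$ is zero in degree $v$. Let $\Sigma=\{i:b_i>0\}$ and $s=\#\Sigma$. Let $L$ be the degree $v$ part of the Koszul complex of $M$ on the blocks $\mathbf X_i$ with $i\in\Sigma$. It is the total complex of a finite multicomplex with terms
$$L_j=\Big(\bigotimes_{i\in\Sigma}\textstyle\bigwedge^{j_i}S^{n_i}\Big)\otimes_SM_{v-j},$$
where $0\le j_i\le n_i$ for $i\in\Sigma$ and $j_i=0$ otherwise.

The part of $L$ defined by the inequalities $j_i\le b_i$, for $i\in\Sigma$, is the degree $v$ part of the Koszul complex of $N$ on all the variables. Hence $\operatorname{Tor}^R_q(N,S)_v=0$ for $q>|b|$.

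By parts (1) and (3) of Theorem 1, $K_\bullet(\mathbf X_i;M)_w$ is exact whenever $w\ge\mu+n_ie_i$. Each line of the multicomplex in a direction $i\in\Sigma$ is a direct sum of copies of $K_\bullet(\mathbf X_i;M)_w$, with $w=v-\sum_{l\ne i}j_le_l$. We have $v_l\ge\mu_l+n_l$ for $l\in\Sigma$, and $v_l\ge\mu_l$ for all $l$. So all these lines are exact.

Let $i\in\Sigma$, and let $L'$ be a subquotient of $L$ defined by upper or lower bounds on coordinates other than $j_i$. It has a finite filtration whose quotients are such lines, so it is exact. The sequence
$$0\to L'_{j_i\le b_i}\to L'\to L'_{j_i>b_i}\to0$$
therefore gives $H_q(L'_{j_i\le b_i})\cong H_{q+1}(L'_{j_i>b_i})$. Reversing the $s$ inequalities one at a time, we obtain
$$\operatorname{Tor}^R_q(N,S)_v\cong H_{q+s}\big(L_{\,j_i>b_i\text{ for all }i\in\Sigma}\big).$$
The complex on the right is zero in homological degrees below $|b|+s$. So the Tor group also vanishes for $q<|b|$.

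Finally, $\operatorname{reg}N=\sup\{|v|-q:\operatorname{Tor}^R_q(N,S)_v\ne0\}$ for every graded module $N$ and every base ring $S$ [CJR, §2]. If $N\ne0$, then $\operatorname{Tor}^R_0(N,S)\neq0$, because the total degrees in $N$ are bounded below. Thus $\operatorname{reg}N=|t|$. ∎
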